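\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\h{{\mathfrak h}}
\def\fP{{\mathfrak P}}
\def\fS{{\mathfrak S}}
\def\fT{{\mathfrak T}}
\def\fX{{\mathfrak X}}
\def\Qbar{\overline{\Q}}

\newcommand\Jac{\operatorname{Jac}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\pr{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Locally Symmetric Families of Jacobians mod $p$]%
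{Locally Symmetric Families of Jacobians\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The subject of this paper is the Coleman--Oort problem in positive
characteristic. Write $\A_g$ for the moduli scheme of principally polarized
abelian varieties of dimension $g$ with a level 3 structure. A subvariety
of $\A_g$ lies {\it generically in the jacobian locus} if its general point
is the jacobian of a smooth curve. The Coleman--Oort conjecture predicts
that over $\C$, for large $g$, no special subvariety of positive dimension
does so. J.~Chen \cite{chen} has recently proved this for $g\ge 1000$.

Each special subvariety then stays out of the jacobian locus modulo all but
finitely many primes. But there are infinitely many special subvarieties,
of unbounded degree, so this does not settle the problem in any one
characteristic. Nor can Chen's proof be repeated mod $p$: it uses the
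Bogomolov--Miyaoka--Yau inequality, which fails there. We show that one
finite set of exceptional primes serves for the ordinary reductions of all
rigid special subvarieties at once.

\begin{definition}\label{rigid}
A special subvariety $Z$ of $\A_{g,\C}$ is {\it rigid} if the centralizer
in $Sp_g(\R)$ of its connected algebraic monodromy group is compact. A space
of symmetric bilinear forms is {\it non-degenerate} if no non-zero vector
lies in the kernel of all of them.
\end{definition}

The second notion applies to tangent spaces of subvarieties of $\A_g$. It
also applies to formal subtori of the Serre--Tate torus at an ordinary
point, whose cocharacters are symmetric forms over $\Z_p$.

\begin{remark}
\begin{enumerate}
\item Rigidity is Faltings's condition \cite{faltings} that the family of
abelian varieties have no deformations. It holds when the tangent spaces of
$Z$ are non-degenerate, and when the representation of the connected
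monodromy group on $H^1(\ ,\C)$ is multiplicity free. Examples are Hilbert
modular varieties, Mumford's curves, and the ball quotients attached to
hermitian forms over CM fields.
\item Every point over $\overline{\F}_p$ has complex multiplication, so
reduction can erase the difference between special and weakly special
subvarieties (see the appendix). For rigid subvarieties there is no such
difference to begin with.
\end{enumerate}
\end{remark}

\begin{bigtheorem}\label{main}
For each $g\ge 1000$ there is a constant $p_0(g)$ with the following
property. If $p>p_0(g)$ and $Z$ is a rigid special subvariety of $\A_g$ of
positive dimension, then no generically ordinary component of a reduction
of $Z$ mod $p$ lies generically in the jacobian locus. The same holds for
the locus of hyperelliptic jacobians for each $g\ge 8$.
\end{bigtheorem}

Nothing is assumed about the group of $Z$ or its level at $p$. The second
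theorem includes statements in which no Shimura variety is given, and one
with no condition on the Newton polygon.

\begin{bigtheorem}\label{second}
For $g\ge 1000$ one can choose $p_0(g)$ so that in every characteristic
$p>p_0(g)$:
\begin{enumerate}
\item no jacobian of a smooth curve of genus $g$ is isogenous to a power of
an elliptic curve whose $j$-invariant is transcendental over $\F_p$;
\item the completion of the jacobian locus at the jacobian of a smooth
ordinary curve contains no non-degenerate formal subtorus;
\item a component of the reduction of a special subvariety does not lie
generically in the jacobian locus if it has a point where the reduction is
smooth and the tangent space is non-degenerate.
\end{enumerate}
The same holds for hyperelliptic jacobians for each $g\ge 8$.
\end{bigtheorem}

Both theorems come from a lifting theorem, which holds for every $g$ and
every subvariety of $\A_g$. Set $k=\overline{\F}_p$.

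\begin{bigtheorem}\label{lift}
Let $V$ be a closed subvariety of $\A_g$ defined over a number field. There
are constants $p_0$ and $b$ such that every reduction $V_k$ of $V$ in
characteristic $p>p_0$ has the following properties.
\begin{enumerate}
\item The completion of $V_k$ at an ordinary point $x$ contains at most $b$
maximal formal subtori. Each non-trivial one is a formal branch of the
reduction of a weakly special subvariety of $V$.
\item If the completion contains a non-degenerate formal subtorus, then the
canonical lift of $x$ lies on a special subvariety of $V$ of positive
dimension.
\item If $X\subseteq V_k$ is a generically ordinary component of the
reduction of a rigid special subvariety $Z$ of $\A_g$ of positive dimension,
then $X$ is a component of the reduction of a Hecke translate $Z'$ of $Z$
with $Z'\subseteq V$. The canonical lift of each ordinary point of $X$ lies
in $V$.
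\end{enumerate}
\end{bigtheorem}

The proof rests on the observation that all of these subvarieties, whatever
their degree in $\A_g$, are swept out to finite order by arcs whose
{\it periods} trace algebraic curves of bounded degree. Jets of such arcs
form a scheme of finite type over a ring of integers. The Ax--Lindemann
theorem controls its generic fiber, and hence almost all of its closed
fibers. This only gives information about tangent vectors, which in
characteristic $p$ cannot distinguish a constant map from an inseparable
one. The group law of the Serre--Tate torus supplies the rest.

The question goes back to Coleman \cite{coleman} and Oort. Hain \cite{hain}
obtained the first general restrictions on locally symmetric families of
jacobians, using mapping class groups. Among later results over $\C$ are
those of de~Jong and Zhang \cite{djz}, Kukulies \cite{kukulies}, Lu and Zuo
\cite{lz}, Moonen \cite{moonen:co} and Chen \cite{chen}. The use of
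Serre--Tate theory here is due to Dwork and Ogus \cite{do} and to de~Jong
and Noot \cite{djn}. They pass from characteristic 0 to characteristic $p$,
and Theorem~\ref{lift} goes the other way. Subvarieties that are linear in
Serre--Tate coordinates were studied by Chai \cite{chai} and by Jiang
\cite{jiang}. The idea of carrying functional transcendence into large
characteristic by means of jets is Urbanik's \cite{urbanik}. The closest
earlier work is that of Urbanik and Yang \cite{uy}, who prove that certain
atypical loci of positive dimension in the moduli of curves mod $p$ are not
Zariski dense.

Our results stop short of the full problem in three ways. The genus bounds
are inherited from \cite{chen}, which is a preprint, and \cite{moonen:co};
we do not reach the expected bound $g\ge 8$ for all jacobians. The constant
$p_0$ is not explicit. And the non-rigid case is only reduced to a question
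over $\C$ --- see (\ref{nonrigid}). Theorem~\ref{lift} does not depend on
\cite{chen}.

\section{Background and Definitions}

Let $H$ be the first de~Rham cohomology of the universal abelian scheme
over $\A_g$, with its symplectic form and Gauss--Manin connection $\nabla$.
Let $E\subset H$ be the Hodge bundle. The Kodaira--Spencer map identifies
$T_x\A_g$ with the space of symmetric forms on $E_x$. Siegel space $\h_g$
is an open subset of the lagrangian grassmannian, which we always take in
its Pl\"ucker imbedding. The uniformization $\pi:\h_g\to\A_g(\C)$ is a
local isomorphism.

A {\it product datum} is a connected Shimura subdatum $(G,D)$ of the Siegel
datum together with a splitting $D=D_1\times D_2$ of its adjoint datum,
where $\dim D_1>0$. We allow $D_2$ to be a point. The splitting corresponds
to two commuting normal $\Q$-subgroups $G_1$ and $G_2$ of the derived group
of $G$. There are countably many product data. The {\it weakly special}
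subvarieties of positive dimension are the $\pi(D_1\times\{y\})$. Such a
subvariety is {\it special} if and only if it contains a CM point
\cite[4.3]{moonen:1}.

Dividing $D$ by a small enough arithmetic group, we attach to each product
datum smooth varieties $S_1$, $S_2$ and a finite unramified morphism
$$
\phi : S=S_1\times S_2\to\A_g,
$$
all defined over $\Qbar$. Denote the projection $S\to S_2$ by $\pr$.

An {\it algebraic subvariety} of $\h_g$ is an irreducible analytic
component of the intersection of $\h_g$ with a closed subvariety of the
lagrangian grassmannian.

\begin{theorem}[Pila--Tsimerman \cite{pt}]\label{ax}
If $V$ is a closed subvariety of $\A_{g,\C}$, then each algebraic
subvariety of $\h_g$ of positive dimension contained in $\pi^{-1}(V)$ lies
in a set $D_1\times\{y\}\subseteq\pi^{-1}(V)$ arising from a product datum.
\qed
\end{theorem}

To reduce mod $p$ we choose an isomorphism $\C\cong\C_p$. All of our
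constants are independent of this choice. The {\it reduction} of a closed
subvariety $Z$ of $\A_{g,\C}$ is the special fiber of its closure $\cZ$
over the integers of $\C_p$. We call the reduction {\it smooth at $x$} if
$\cZ$ is smooth over this ring at $x$. Let $W\subset\C_p$ be the ring of
Witt vectors of $k$. The letter $O$ will denote the integers in a finite
extension of $W[1/p]$, to be enlarged when necessary.

We need the following facts from Serre--Tate theory
\cite[Thms.~2.1 and 3.7.1, \S4]{katz}. Let $x\in\A_g(k)$ be ordinary and
let $T=T_pA_x(k)$. The completion of $\A_{g,W}$ at $x$ is a formal torus
$\fT$. Its cocharacter lattice $\Lambda$ consists of the symmetric
$\Z_p$-valued forms on $T$, and a basis of $T$ gives coordinates
$q_{ij}=q_{ji}$ on $\fT$. Formal subtori, over $k$ or over $W$, correspond
to saturated submodules of $\Lambda$.

A homomorphism $f$ between ordinary abelian varieties extends to
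deformations with parameters $q$ and $q'$ if and only if
\begin{equation}\label{hom}
q(\alpha,f^t\beta)=q'(f\alpha,\beta)
\end{equation}
for all $\alpha$ and $\beta$. The origin of $\fT$ is the canonical lift,
and all torsion points of $\fT$ are CM points. Over $\fT$ the bundle $H$
has a basis $e_1,\dots,e_g,f_1,\dots,f_g$, where the $e_i$ span $E$, such
that
\begin{equation}\label{gm}
\nabla f_i=0,\qquad \nabla e_i=\sum_j \frac{dq_{ij}}{q_{ij}}\otimes f_j.
\end{equation}
Thus $E$ is identified with $T\otimes\O_\fT$, compatibly with the two
descriptions of tangent vectors as symmetric forms.

\begin{theorem}[Noot \cite{noot}; see {\cite[4.2]{moonen:2}}]\label{noot}
If $Z$ is special and $x$ is an ordinary point of its reduction, then, for
large enough $O$, each irreducible component of the completion of $\cZ_O$
at $x$ is the translate of a formal subtorus of $\fT_O$ by a torsion point.
\qed
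\end{theorem}

Finally, here is what we use about jacobians over $\C$.

\begin{theorem}[Chen {\cite[Thm.~1.1]{chen}}, Moonen \cite{moonen:co}]
\label{char0}
No special subvariety of $\A_{g,\C}$ of positive dimension lies generically
in the jacobian locus if $g\ge 1000$, or in the locus of hyperelliptic
jacobians if $g\ge 8$. \qed
\end{theorem}

\section{Jets of the Period Map}\label{jets}

Let $\Omega$ be a ring in which $n!$ is invertible. An {\it $n$-jet} is a
morphism
$$
\gamma:\Spec\Omega[t]/(t^{n+1})\to\A_g.
$$
Let $H_0$ be the restriction of $\gamma^*H$ to $t=0$. The connection gives
a map $\nabla_t:\gamma^*H\to\gamma^*H/t^n\gamma^*H$. Solving term by term,
one sees that each element of $H_0$ has a unique lift killed by $\nabla_t$.
This trivializes $\gamma^*H$, so that $\gamma^*E$ becomes an $n$-jet in the
lagrangian grassmannian of $H_0$. We call it the {\it period jet} of
$\gamma$. Over $\C$ it is the lift of $\gamma$ to $\h_g$.

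\begin{definition}
An $n$-jet over a field $\Omega$ has {\it degree $\le d$} if, for each
$m\le n$, the monomials of degree $m$ in the Pl\"ucker coordinates of its
period jet span a subspace of $\Omega[t]/(t^{n+1})$ of dimension at most
$dm+1$.
\end{definition}

These are bounds on the ranks of maps of vector bundles. They therefore
define a closed subset of the scheme of $n$-jets, which is of finite type
over any base on which $n!$ is invertible. They are preserved by
truncation. They hold when the period jet lies on an integral curve of
degree $\le d$, as the Hilbert function of such a curve is at most $dm+1$.

The compact dual $\check D$ of the domain of a special subvariety is an
orbit of a connected semisimple subgroup of $Sp_g(\C)$. There are finitely
many conjugacy classes of such subgroups, and the orbits of any one of them
form a constructible family. So the degrees of the $\check D$ are bounded.
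Fix, once and for all, a bound $d\ge g$ for them.

Now fix a closed subvariety $V$ of $\A_g$, not necessarily irreducible,
defined over a number field. For each product datum set
$$
Y=\{y\in S_2 : \phi(S_1\times\{y\})\subseteq V\}.
$$
Since $\pr$ is an open map, $Y$ is closed; it is defined over $\Qbar$. Call
a tangent vector of $\A_g$ {\it vertical} for the datum if it is the image
under $d\phi$ of a vector in $\ker d\pr$ at a point of $S_1\times Y$.

\begin{proposition}\label{complex}
There are an integer $n\ge 1$ and a finite list of product data with the
following property. If a complex $n$-jet in $V$ has degree $\le d$ and
non-zero tangent vector, then this vector is vertical for a datum in the
list.
\end{proposition}

\begin{proof}
Enumerate the product data. Let $B_n$ be the set of $n$-jets in $V$ of
degree $\le d$ whose tangent vector is non-zero and is not vertical for any
of the first $n$ data. It is constructible and defined over $\Qbar$, and
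truncation maps $B_{n+1}$ to $B_n$. We have to show that some $B_n$ is
empty.

Suppose that none is. Then the conditions defining the $B_n$ have a common
solution in an ultrapower of $\C$. The coordinates of this solution
generate a countable extension of $\Qbar$, which can be imbedded in $\C$
over $\Qbar$. So there is a formal arc $\gamma\in V(\C[[t]])$ whose $n$-jet
lies in $B_n$ for every $n$.

Lift $\gamma$ to $\h_g$ and let $C$ be the Zariski closure of the lift in
the lagrangian grassmannian. The Hilbert function of $C$ is at most $dm+1$
and $\gamma$ is not constant, so $C$ is an irreducible curve. The lift
factors through one analytic branch of $C$, and a holomorphic function
vanishes on the arc if and only if it vanishes on this branch. Thus the
branch lies in $\pi^{-1}(V)$, and so does the component of $C\cap\h_g$ that
contains it. By (\ref{ax}) the arc lies in a set
$D_1\times\{y\}\subseteq\pi^{-1}(V)$. Its tangent vector is then vertical
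for some datum, which is a contradiction.
\end{proof}

Finiteness statements of this kind for weakly special subvarieties go back
to Ullmo \cite{ullmo}. What matters here is that the hypothesis of
(\ref{complex}) involves only a jet of fixed order, and so makes sense mod
$p$.

Choose a number field $K\subset\C$ containing the cube roots of unity, over
which $V$ and all the $S_1$, $S_2$, $\phi$ and $Y$ in the list are defined.
Spread them out over $R=\O_K[1/N]$. We take $N$ divisible by $6\cdot n!$
and by the discriminant of $K$, and so divisible that $S_1$ and $S_2$ are
smooth over $R$ and $\phi$ is finite and unramified. We extend $V$ and $Y$
by taking closures, so that they are flat over $R$ and $\phi$ maps
$S_1\times Y$ into $V$. Vertical vectors are now defined in every
characteristic not dividing $N$.

\begin{corollary}\label{vertical}
There is a constant $p_0\ge N$ such that the conclusion of (\ref{complex})
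holds over every algebraically closed field over $R$ of characteristic
$p>p_0$.
\end{corollary}

\begin{proof}
By Chevalley's theorem, the jets that violate it form a constructible
subset of a scheme of finite type over $R$. Its image in $\Spec R$ is
constructible and misses the generic point, so is finite.
\end{proof}

From now on $p>p_0$, and ``datum'' means a datum in the list. Note that $p$
is odd and that $R\subset W$.

\section{Formal Tori in Subvarieties of $\A_g$}

We first describe a product datum in Serre--Tate coordinates. Suppose that
$s\in S(k)$ and that $x=\phi(s)$ is ordinary. As $\phi$ is unramified, it
identifies the completion of $S_W$ at $s$ with a closed formal subscheme
$\fS$ of $\fT$.

\begin{lemma}\label{product}
The formal scheme $\fS$ is a subtorus of $\fT$. The fiber $\fS_1$ of
$\pr|_\fS$ through the origin is also a subtorus, and $\pr|_\fS$ is
invariant under translation by $\fS_1$.
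\end{lemma}

\begin{proof}
Since $\fS_O$ is smooth of relative dimension $\dim S_\C$, it is a
component of the completion of the closure of the special subvariety
$\phi(S_\C)$. By (\ref{noot}), $\fS_O=\tau\fS'_O$ for a subtorus $\fS'$ and
a torsion point $\tau$. As $\fS$ has a $W$-point, the image of $\tau$ in
$\fT/\fS'$ is defined over $W$. But $W$ contains no non-trivial $p$-power
root of unity. So this image is trivial and $\fS=\fS'$.

Let $\sigma\in\fS(O)$ be a torsion point. It is a CM point, so the weakly
special subvariety $\phi(S_1\times\{\pr\sigma\})$ is special. The fiber of
$\pr$ in $\fS_O$ through $\sigma$ is a smooth formal branch of its closure.
By (\ref{noot}) this fiber is $\sigma\fS_\sigma$ for some subtorus
$\fS_\sigma$. Modulo the maximal ideal of $O$ it is the completion of
$S_{1,k}\times\{\pr s\}$, which does not depend on $\sigma$. A subtorus is
determined by its special fiber, so $\fS_\sigma=\fS_1$ for every $\sigma$.

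The morphisms $(z,z_1)\mapsto\pr(zz_1)$ and $(z,z_1)\mapsto\pr(z)$ on
$\fS\times\fS_1$ therefore agree whenever $z$ is a torsion point. By
Weierstrass preparation, applied to one variable at a time, a power series
over $W$ that vanishes at all torsion points of a formal torus is zero. So
the two morphisms are equal.
\end{proof}

In particular, $\ker d\pr$ contains the invariant vector fields in
$\Lie\fS_1$. Comparing ranks, we see that they span it.

\begin{proposition}\label{maximal}
Let $x\in V(k)$ be ordinary, and let $\fX$ be a non-trivial subtorus of
$\fT_k$ that is maximal among those contained in $V_k$. Then there are a
datum and a point $s\in(S_1\times Y)(k)$ over $x$ such that
$\fX=\fS_{1,k}$.
\end{proposition}

\begin{proof}
Let $\O_\fX$ be the ring of functions on $\fX$. Let $\Omega$ be an
algebraic closure of its fraction field and $\eta\in V(\Omega)$ the
resulting point. Take a non-zero element $c=(c_{ij})$ of
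$\Lie\fX\subseteq\Lambda\otimes k$. Since $p>n$, the formula
$$
q_{ij}\mapsto q_{ij}|_\fX\cdot\exp(tc_{ij}) \pmod{t^{n+1}}
$$
defines a point of $\fX$ with values in $\O_\fX[t]/(t^{n+1})$. It gives an
$n$-jet in $V$ at $\eta$ with tangent vector $c$. By (\ref{gm}) the
sections $f_i$ and $e_i-t\sum_jc_{ij}f_j$ are horizontal along it. So its
period jet is the graph of $tc$. The Pl\"ucker coordinates of this graph
are polynomials in $t$ of degree $\le g$, so the jet has degree $\le d$. By
(\ref{vertical}) there are a datum and a point
$\tilde\eta\in(S_1\times Y)(\Omega)$ over $\eta$ such that $c$ lies in
$\ker d\pr$ at $\tilde\eta$.

As $\phi$ is finite, the pullback of $S$ to the complete local ring of
$\A_{g,k}$ at $x$ is the disjoint union of the spectra of the complete
local rings of $S_k$ at the points $s$ over $x$. The point $\tilde\eta$
lies on one of them. For this $s$, let $\fP\subseteq\fS_k$ be the
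completion of $(S_1\times Y)_k$. The ideal of $\fP$ in $\fT_k$ vanishes at
$\eta$, and so on $\fX$. Using (\ref{product}), we obtain
$$
\fX\subseteq\fP\quad\text{and}\quad c\in\Lie\fS_{1,k}.
$$
The datum and $s$ may depend on $c$, but there are only finitely many
possibilities. A vector space over $k$ is not a finite union of proper
subspaces. So for one datum and one $s$ we have
\begin{equation}\label{lie}
\fX\subseteq\fP\quad\text{and}\quad\Lie\fX\subseteq\Lie\fS_{1,k}.
\end{equation}

This does not yet force $\fX\subseteq\fS_{1,k}$, since $\pr|_\fX$ could be
inseparable. However, by (\ref{product}), multiplication maps
$\fX\times\fS_{1,k}$ into $\fP$, and hence into $V_k$. Let $\fX'$ be the
subtorus whose lattice is the saturation of the sum of the lattices of
$\fX$ and $\fS_1$. In suitable coordinates the homomorphism
$\fX\times\fS_{1,k}\to\fX'$ is a projection followed by $p$-power maps, so
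it is injective on functions. It follows that $\fX'$ is contained in $V_k$.
By maximality $\fX'=\fX$, that is, $\fS_{1,k}\subseteq\fX$. Since
(\ref{lie}) gives $\dim\fX\le\dim\fS_{1,k}$, the two are equal.
\end{proof}

\section{Lifting Locally Symmetric Families}

Rigidity and non-degeneracy enter through the following lemma.

\begin{lemma}\label{factor}
Suppose that, for a given datum, $D_2$ is not a point.
\begin{enumerate}
\item No rigid special subvariety lies in $\phi(S_1\times\{y\})$ for any
$y\in S_2(\C)$.
\item At each point of $S$, in any characteristic, the space of forms
$d\phi(\ker d\pr)$ is degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
A subvariety $Z$ of $\phi(S_1\times\{y\})$ is the image of a subvariety of
$S_1\times\{y\}$ under a finite map. So its connected monodromy group is
conjugate to a subgroup of $G_1$. This is centralized by $G_2(\R)$, which is
not compact. This proves (1).

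At a point of $\h_g$, a tangent vector is an element $\nu$ of the complex
symplectic Lie algebra that maps $E$ to $\overline E$ and kills
$\overline E$. The kernel of the associated form is that of $\nu|_E$. Fix
$\nu_2\neq 0$ tangent to $D_2$. Its conjugate $\bar\nu_2$ lies in
$\Lie G_{2,\C}$ and maps $\overline E$ onto a non-zero subspace of $E$.
Each $\nu_1$ tangent to $D_1$ lies in $\Lie G_{1,\C}$, so
$$
\nu_1\bar\nu_2(\overline E)=\bar\nu_2\nu_1(\overline E)=0.
$$
This proves (2) over $\C$. In other words, the $g\times g$ minors of the
bundle map $\phi^*E\to\Hom(\ker d\pr,\phi^*E^\vee)$ vanish on $S_\C$. As
$S$ is smooth over $R$, they vanish on $S$.
\end{proof}

If $D_2$ is a point and $Y$ is not empty, then $\fS_1=\fS$, and
$\phi(S_\C)$ is a special subvariety of $V$ of positive dimension.

\begin{proof}[Proof of Theorem~\ref{lift}]
(1) By (\ref{maximal}), each non-trivial maximal subtorus is determined by
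a datum and a point $s$ over $x$. The fibers of the finitely many finite
morphisms $\phi$ have bounded cardinality, which gives $b$. Since $Y$ is
flat over $R$, the point $\pr s$ lifts to some $y\in Y(O)$. Then
$\phi(S_1\times\{y\})$ is a weakly special subvariety of $V$, and
$\fS_{1,k}$ is a formal branch of its reduction.

(2) The given subtorus lies in a maximal one, $\fS_{1,k}$, whose lattice
$\Lambda_1$ is then non-degenerate. At the origin of $\fS$ we have
$\ker d\pr=\Lambda_1\otimes W$. By (\ref{factor}), applied over $W[1/p]$,
$D_2$ is a point. So $\phi(S_\C)$ is a special subvariety of $V$. It
contains the canonical lift of $x$, which is the origin of $\fS$.

(3) Choose an ordinary point $x$ of $X$ that lies on no other component of
the reduction of $Z$. By (\ref{noot}), the completion of $\cZ_O$ at $x$ has
a component $\tau\fX_O$, where $\fX$ is a subtorus of $\fT$ of relative
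dimension $\dim Z$ and $\tau^{p^m}=1$ for some $m$. Its special fiber
$\fX_k$ is a formal branch of $X$, and so is contained in $V_k$.

Let $Z'\subseteq\A_{g,\C}$ be the Zariski closure of the set of points of
$\fX$ with values in the rings $O$. It is irreducible, of dimension at
least $\dim Z$. For each such point $z$, formula (\ref{hom}) shows that
multiplication by $p^m$ on $A_x$ lifts to an isogeny $A_z\to A_{\tau z}$.
This isogeny multiplies the polarization by $p^{2m}$, and $\tau z\in Z$. So
$Z'$ lies in a finite union of Hecke translates of $Z$. By dimension it is
one of them. It is therefore special and rigid. Its reduction contains
$\fX_k$, and hence has $X$ as a component.

By (\ref{maximal}), $\fX_k\subseteq\fS_{1,k}$ for some datum and some
$s\in(S_1\times Y)(k)$. This is an inclusion of lattices, so
$\fX\subseteq\fS_1$ over $W$. Thus $Z'\subseteq\phi(S_1\times\{y\})$, where
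$y$ is the image under $\pr$ of the origin of $\fS$. By (\ref{factor}),
$D_2$ is a point. Hence $Z'\subseteq\phi(S_\C)\subseteq V$. Finally,
$X\subseteq\phi(S_k)$, so by (\ref{product}) the canonical lift of each
ordinary point of $X$ lies in $\phi(S_\C)$.
\end{proof}

When the reduction is smooth we can do without Serre--Tate theory.

\begin{proposition}\label{smooth}
Let $Z$ be a special subvariety of $\A_g$ of positive dimension. Suppose
that its reduction is smooth at $x$ and that the component $X$ through $x$
lies in $V_k$. Then there are a datum and a point $s\in(S_1\times Y)(k)$
over $x$ such that $T_xX\subseteq d\phi(\ker d_s\pr)$. If $T_xX$ is
non-degenerate, then $x$ lies on the reduction of a special subvariety of
$V$ of positive dimension.
\end{proposition}

\begin{proof}
Lift $x$ to $z\in\cZ(O)$. Choose a lagrangian complement to $E_z$ in $H_z$
over $O$. It gives an affine chart of the lagrangian grassmannian, centered
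at $E_z$, whose coordinates $u_1,u_2,\dots$ are the entries of a symmetric
matrix. Through the period map we view the $u_i$ as power series over
$O[1/p]$ in local coordinates of $\A_{g,O}$ along $z$. Their terms of
degree $\le n$ have coefficients in $O$, because $n!$ is a unit. Their
linear terms form a basis of the cotangent module.

Set $e=\dim Z$ and let $\xi\in T_xX$ be non-zero. After a linear change of
the $u_i$ over $O$, we may assume that $du_1,\dots,du_e$ form a basis of
the cotangent module of $\cZ_O$ along $z$, and that
$\xi=\partial/\partial u_1$. The equations
$$
u_1=t,\qquad u_2=\dots=u_e=0
$$
define a formal arc in $Z$. Its $n$-jet $\gamma$ is defined over $O$ and
lies in $\cZ_O$.

The period map takes the germ of $Z$ at $z$ onto a germ of its compact dual
$\check D$. So the period jet of $\gamma$ lies on a curve which is a
component of a linear section of $\check D$. By B\'ezout's theorem this
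curve has degree $\le d$. Thus $\gamma$ has degree $\le d$ in
characteristic 0, and, the condition being closed, so does its reduction.

The reduction of $\gamma$ lies in $X$, since $\cZ_k$ is smooth at $x$. By
(\ref{vertical}), $\xi$ is vertical. So $T_xX$ is covered by finitely many
subspaces $d\phi(\ker d_s\pr)$ with $s\in(S_1\times Y)(k)$, and therefore
lies in one of them. If $T_xX$ is non-degenerate, then $D_2$ is a point by
(\ref{factor}), and $x$ lies on the reduction of $\phi(S_\C)\subseteq V$.
\end{proof}

\section{Locally Symmetric Families of Jacobians}

Let $V^*$ be the locus in $\A_{g,\C}$ of jacobians of smooth curves, or of
smooth hyperelliptic curves. It is open in its closure $V$. We apply the
preceding sections to $V$. Extend $V^*$ over $R$ by removing from $V$ the
closure of $V_K-V^*_K$.

The moduli space of the curves in question is smooth over $R$, so its
period map factors through $V$. The image is constructible and agrees with
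$V^*$ over $K$. After increasing $p_0$, the geometric points of $V^*$ in
characteristic $p>p_0$ are therefore exactly the jacobians of these curves.
This is the constant $p_0(g)$.

Since $V^*$ is open in $V$, a subvariety of $V_\C$ whose reduction meets
$V^*_k$ must itself meet $V^*_\C$. So, for $g$ as in Theorem~\ref{main},
(\ref{char0}) has the following consequence.

\begin{lemma}\label{none}
No point of $V^*_k$ lies on the reduction of a special subvariety of $V_\C$
of positive dimension. \qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
If a generically ordinary component $X$ of the reduction of $Z$ lies in
$V_k$, then, by Theorem~\ref{lift}(3), it lies on the reduction of a
special subvariety of $V_\C$ of positive dimension. By (\ref{none}) it does
not meet $V^*_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Part (2) follows from Theorem~\ref{lift}(2) and (\ref{none}). In (3),
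smoothness and non-degeneracy are open conditions on the component. If it
lay generically in $V^*_k$, they would hold at a point of $V^*_k$, and
(\ref{smooth}) would contradict (\ref{none}).

To prove (1), suppose that $f:A^g\to\Jac C$ is an isogeny, where $A$ is an
elliptic curve with transcendental $j$-invariant. We may spread out $A$,
$C$, $f$ and a level structure over a smooth irreducible $k$-variety $B$ on
which $j(A)$ is not constant. Choose a point of $B(k)$ where $A$ is
ordinary. Let $\O$ be its complete local ring, $\mathfrak m$ the maximal
ideal, and $x\in V^*(k)$ the image of the point, which is also ordinary.

The Serre--Tate parameter $q_A\in 1+\mathfrak m$ of $A$ is not 1. As $\O$
is a domain of characteristic $p$, the $\Z_p$-module $1+\mathfrak m$ is
torsion free. Let $q\in\fT(\O)$ be the parameter of $\Jac C$. The isogenies
$f$ and $f^t$ induce isomorphisms of rational Tate modules. So (\ref{hom})
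gives
$$
q^{p^m}=q_A^{\,a}
$$
for some $m$ and some $a\in\Lambda$ with $\det a\neq 0$.

Let $\fX\subseteq\fT_k$ be the one dimensional subtorus with lattice
$\Lambda\cap\Q_pa$. It is non-degenerate. If a character $\chi$ is trivial
on $\fX$, then $\chi(q)^{p^m}=1$, so that $\chi(q)=1$. Thus $q$ is a point
of $\fX$, and it is not the origin. The corresponding homomorphism
$\O_\fX\cong k[[t]]\to\O$ is therefore injective. Since the ideal of $V_k$
vanishes at $q$, it vanishes on $\fX$. This contradicts (2).
\end{proof}

\begin{remark}\label{nonrigid}
For any $g$ and $p>p_0$, suppose that $V^*_k$ contains a non-trivial formal
subtorus at an ordinary point, or an open subset of a generically smooth
component of the reduction of a special subvariety of positive dimension.
Then (\ref{maximal}) and (\ref{smooth}) show that a weakly special
subvariety of positive dimension lies generically in $V^*_\C$. So the
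hypotheses of rigidity and non-degeneracy can be dropped in each genus where
(\ref{char0}) holds for weakly special subvarieties.
\end{remark}

\appendix
\section{Two examples}

The following curves in $\A_2$ show that Theorem~\ref{lift} cannot be
strengthened in two natural directions.

Let $A_0$ be an elliptic curve over $\Q$ without complex multiplication,
and let $V$ be the locus of products $A\times A_0$. It contains no CM
point. At each of the infinitely many primes $p>3$ where $A_0$ has good
ordinary reduction, $V$ has the same reduction as the locus of products
$A\times A_1$, where $A_1$ is the canonical lift of the reduction of $A_0$.
The components of this second locus are special. So rigidity cannot be
omitted from part (3), and ``weakly special'' cannot be replaced by
``special'' in part (1).

Now let $\ell>3$ be a prime and let $V$ be the locus of products
$A\times A'$ with $j(A)-j(A')=\ell$. The weakly special curves in the
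product of two $j$-lines are the fibers of the projections and the modular
correspondences. Of these, only the diagonal has bidegree $(1,1)$. So $V$
contains no weakly special curve. Its reduction mod $\ell$, however, is the
reduction of the locus of squares $A\times A$, whose components are rigid
special curves. Thus some primes must be excluded, and $p_0$ cannot be
bounded in terms of the degree of $V$ alone.

\end{document}
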